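\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{tthm}{Theorem}
\renewcommand{\thetthm}{\Alph{tthm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\Tor{\operatorname{\mathsf{Tor}}}
\def\Hom{\operatorname{\mathsf{Hom}}}
\def\lhom{\operatorname{\underline{\mathsf{Hom}}}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\proj{\operatorname{\mathsf{proj}}}
\def\spec{\operatorname{\mathsf{Spec}}}
\def\depth{\operatorname{\mathsf{depth}}}
\def\height{\operatorname{\mathsf{ht}}}
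\def\pd{\operatorname{\mathsf{pd}}}
\def\syz{\mathsf{\Omega}}
\def\tr{\mathsf{Tr}}
\def\cm{\mathsf{CM}}
\def\s{\mathsf{S}}
\def\P{\mathsf{P}}
\def\H{\mathsf{H}}
\def\C{\mathsf{C}}
\def\W{\mathsf{W}}
\def\K{\mathsf{K}}
\def\db{\mathsf{D^b}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\begin{document}
\title[Covariantly finite resolving subcategories]{Covariant finiteness of resolving subcategories and $t$-structures on singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the covariantly finite resolving subcategories of finitely generated modules over a commutative noetherian local ring with a dualizing complex.
Each is defined either by lower bounds on local depths, like Serre's condition $(\s_n)$, or by upper bounds on local projective dimensions.
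No others can occur over any local ring.
As a consequence, the singularity category of a Gorenstein local ring has no nontrivial $t$-structure.
\end{abstract}
\maketitle

\section{Introduction}

Our starting point is a theorem of Goto and Takahashi \cite[Theorem B]{GT}, which completes earlier work of Evans and Griffith and of Araya and Iima.

\begin{thm}[Goto--Takahashi]\label{gt}
For a commutative noetherian local ring $R$ with Serre's condition $(\s_n)$, the following three statements are equivalent.
\begin{enumerate}[\rm(1)]
\item $\syz^n(\mod R)$ is closed under extensions.
\item $\syz^n(\mod R)=\s_n(R)$.
\item $R$ is Gorenstein at every prime ideal of height less than $n$.
\end{enumerate}
\end{thm}

Here $\mod R$ is the category of finitely generated $R$-modules, $\syz^n(\mod R)$ consists of the $n$th syzygies, and $\s_n(R)$ of the modules satisfying $(\s_n)$.
The theorem has since been sharpened in \cite{MTT,DeT,O}.
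For instance, by \cite[Theorem 1.2]{DeT} a local ring is Gorenstein as soon as (1) holds for a single $n>\depth R$.

The proof in \cite{GT} exploits the fact that every module has a left approximation by $n$th syzygies; in other words, $\syz^n(\mod R)$ is {\em covariantly finite}.
Under (1) it is also a {\em resolving} subcategory, and (2) describes it in terms of depth.
This leads to the problem of finding {\em all} covariantly finite resolving subcategories of $\mod R$.
By \cite[Theorem 4.2]{CB}, they are the resolving subcategories whose closure under direct limits is closed under products.

For right approximations the problem has been solved, by Takahashi \cite{T11} for Gorenstein rings and recently by Mifune and Tanigawa \cite{MT} without that assumption.

\begin{thm}[Takahashi, Mifune--Tanigawa]\label{mt}
Over a henselian local ring, a contravariantly finite resolving subcategory consists of the free modules, of the maximal Cohen--Macaulay modules, or of all modules.
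\end{thm}

The two problems are not dual to each other, because a duality would replace syzygies by cosyzygies.
In the stable category of maximal Cohen--Macaulay modules over a Gorenstein ring, Theorem \ref{mt} concerns co-$t$-structures, whereas our problem concerns $t$-structures.
Over an artinian ring our problem contains the other one, since there a contravariantly finite resolving subcategory is covariantly finite \cite{KS}.

The subcategory in Theorem \ref{gt} visibly contains a syzygy of the residue field.
For a general subcategory the main difficulty is to produce such a syzygy, and our first theorem does this from one left approximation.
We write $\tr$ for the Auslander transpose.

\begin{tthm}\label{A}
Let $(R,\m,k)$ be a commutative noetherian local ring of depth $t$.
Let $\X$ be a resolving subcategory of $\mod R$ such that $\tr\syz^tk$ has a left $\X$-approximation.
Then all modules in $\X$ have finite projective dimension, or $\X$ contains $\syz^rk$ for some $r\ge0$.
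\end{tthm}

By a {\em perversity} we mean a function $f:\spec R\to\mathbb Z$ such that $0\le f(\p)\le\depth R_\p$ for all $\p$, and
\begin{equation}\label{cousin}
f(\p)\le f(\q)\le f(\p)+1\quad\text{whenever }\p\subset\q\text{ and }\height(\q/\p)=1.
\end{equation}
To a function $f$ on $\spec R$ we attach two subcategories:
\begin{align*}
\s^f(R)&=\{M\in\mod R\mid\depth M_\p\ge f(\p)\text{ for all }\p\},\\
\P^f(R)&=\{M\in\mod R\mid\pd M_\p\le f(\p)\text{ for all }\p\}.
\end{align*}
If $R$ satisfies $(\s_n)$, then $f(\p)=\min\{n,\height\p\}$ is a perversity and $\s^f(R)=\s_n(R)$.
Our second theorem is the classification.

\begin{tthm}\label{B}
Let $R$ be a commutative noetherian local ring.
\begin{enumerate}[\rm(1)]
\item
Every covariantly finite resolving subcategory of $\mod R$ is equal to $\s^f(R)$ or $\P^f(R)$ for some perversity $f$.
\item
If $R$ has a dualizing complex (for example, if $R$ is complete), then all of these subcategories are covariantly finite and resolving.
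They are then pairwise distinct unless $R$ is regular.
\end{enumerate}
\end{tthm}

For finitely generated algebras over a field, among other rings, Theorem \ref{global} reduces the nonlocal problem to this one.

Bounded $t$-structures on singularity categories are known not to exist under fairly general hypotheses; see \cite{Ko}.
Our third theorem needs no boundedness or nondegeneracy assumption, and no restriction on the dimension or the singular locus.

\begin{tthm}\label{C}
The singularity category of a Gorenstein local ring has no nontrivial $t$-structure.
\end{tthm}

The idea behind Theorem \ref{A} is as follows.
The left approximation yields a doubly infinite complex $F$ of finite free modules with a universal property.
This property makes the minimal free resolution of $k$, which is a differential graded algebra, act on $F$ up to homotopy.
Then $k\otimes F$ is a graded module over $\Tor^R(k,k)$ with a connection, and the finite dimensionality of its graded pieces forces it to agree with a free module in high degrees.
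This step is modeled on the freeness of Hopf modules and on familiar arguments for modules over Weyl algebras.
Derivations of the resolution of $k$ were applied to the syzygies of $k$ earlier by Martsinkovsky \cite{Ma}.
To pass to Theorem \ref{B} we use classification theorems of Dao and Takahashi \cite{DT,T21} and the perverse coherent $t$-structures of Deligne, Arinkin and Bezrukavnikov \cite{AB}.

Section 2 collects definitions and the results we quote.
Section 3 studies complexes on which the resolution of $k$ acts up to homotopy.
Theorem \ref{A} is proved in Section 4, and Theorems \ref{B} and \ref{C} in Section 5.

\section{Preliminaries}

\begin{conv}
From now on $R$ is a commutative noetherian ring; if it is local, $\m$ is its maximal ideal and $k=R/\m$.
Modules over $R$ are finitely generated, apart from local cohomology modules and the terms of $\Hom$ complexes.
Subcategories are strictly full.
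We put $(-)^*=\Hom_R(-,R)$, $\depth0=\infty$ and $\pd0=-\infty$.

Complexes are indexed homologically and may be unbounded.
For a complex $G$, we write $\C_i(G)$ for the cokernel of $G_{i+1}\to G_i$.
The brutal truncations are the subcomplex $G_{\le i}$ and the quotient complex $G_{\ge i}$.
A {\em free complex} is a complex of finitely generated free modules, and $\K$ is the homotopy category of free complexes.
Over a local ring, each free complex is the direct sum of a contractible one and a {\em minimal} one, that is, one whose differential vanishes modulo $\m$.
\end{conv}

\begin{dfn}
Let $\X$ be a subcategory of $\mod R$.

(1) We call $\X$ {\em resolving} if it contains $R$ and is closed under direct summands, extensions and syzygies.

(2) A {\em left $\X$-approximation} of a module $S$ is a homomorphism $\phi:S\to X$ with $X\in\X$ through which every homomorphism from $S$ to a module in $\X$ factors.
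We call $\X$ {\em covariantly finite} if each module has one.

(3) For a prime ideal $\p$, let $\X_\p\subseteq\mod R_\p$ consist of the direct summands of the modules $X_\p$ with $X\in\X$.
For $a\in R$, define $\X_a\subseteq\mod R_a$ in the same way.
\end{dfn}

Since $\Hom$ and $\Ext^1$ commute with localization, being resolving and being covariantly finite both pass from $\X$ to $\X_\p$ and $\X_a$.
The subcategory $\proj R$ of projective modules is covariantly finite: generators of $S^*$ define a left approximation of $S$.

Let $\lhom_R$ denote homomorphisms modulo those factoring through projective modules.
For $n\ge1$ there is an isomorphism, natural in $M$,
\begin{equation}\label{tor}
\lhom_R(\tr\syz^{n-1}N,M)\cong\Tor_n^R(N,M);
\end{equation}
see \cite[Lemma 3.9]{Y}.
Let $\X$ be resolving and $X\in\X$.
We call $\xi\in\Tor^R_n(N,X)$ {\em versal} for $\X$ if every element of $\Tor_n^R(N,M)$ with $M\in\X$ is the image of $\xi$ under some homomorphism $X\to M$.
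By \eqref{tor}, a left $\X$-approximation of $\tr\syz^{n-1}N$ gives a versal element.
Conversely, a versal element together with a left $\proj R$-approximation gives a left $\X$-approximation.

We quote three classification results.
A {\em hypersurface} is a local ring whose completion is a quotient of a regular local ring by a principal ideal, possibly zero.
Set
$$
d_\X(\p)=\inf_{X\in\X}\depth X_\p,\qquad p_\X(\p)=\sup_{X\in\X}\pd X_\p.
$$

\begin{thm}\label{known}
Let $\X$ be a resolving subcategory of $\mod R$.
\begin{enumerate}[\rm(1)]
\item
{\rm\cite[Theorem 1.1]{T21}}
If for each $\p$ the subcategory $\X_\p$ contains a syzygy of the residue field of $R_\p$, then $\X=\s^{d_\X}(R)$.
\item
{\rm\cite[Theorem 1.2]{DT}}
If all modules in $\X$ have finite projective dimension, then $\X=\P^{p_\X}(R)$.
Moreover $p_{\P^f(R)}=f$ for each order-preserving integer-valued function $f$ with $0\le f(\p)\le\depth R_\p$ for all $\p$.
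\item
{\rm\cite[Main Theorem]{T10}}
If $R$ is a hypersurface and $\X$ contains a module of infinite projective dimension, then $\syz^{\dim R}k\in\X$.
\end{enumerate}
\end{thm}

For (3), one applies the cited theorem to the maximal Cohen--Macaulay modules in $\X$.

A {\em $t$-structure} on a triangulated category is a pair $(\U,\V)$ of subcategories such that $\U[1]\subseteq\U$, $\V[-1]\subseteq\V$, $\Hom(\U,\V)=0$, and each object $Y$ fits into an exact triangle $U\to Y\to V\to U[1]$ with $U\in\U$ and $V\in\V$.
It is {\em trivial} if $\U=0$ or $\V=0$.

The depth of a complex $Y$ over a local ring is $\inf\{i\mid\Ext^i_R(k,Y)\ne0\}$.
Localizing at an associated prime of the highest nonzero homology module, one sees for $Y\in\db(\mod R)$ that
\begin{equation}\label{acyc}
\depth Y_\p\ge0\text{ for all }\p\quad\Longrightarrow\quad\H_i(Y)=0\text{ for all }i>0.
\end{equation}

\begin{thm}[{\cite[Theorem 3.10]{AB}; see also \cite[Theorem 6.9]{AJS}}]\label{perv}
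Suppose that $R$ has a dualizing complex and that $f:\spec R\to\mathbb Z$ satisfies \eqref{cousin}.
Then
\begin{align*}
\U^f&=\{Y\mid\H_i(Y)_\p=0\text{ for all }\p\text{ and all }i<-f(\p)\},\\
\V^f&=\{Y\mid\depth Y_\p>f(\p)\text{ for all }\p\}
\end{align*}
form a $t$-structure on $\db(\mod R)$.
\end{thm}

Finally, let $R$ be local and let $\epsilon:K\to k$ be an {\em acyclic closure} of $k$, that is, Tate's differential graded algebra resolution.
By the theorem of Gulliksen and Schoeller \cite[Theorem 6.3.5]{Av}, it is a minimal free resolution.
Thus
$$
A:=k\otimes_RK=\Tor^R(k,k)
$$
is a tensor product of exterior algebras on variables of odd degree and divided power algebras on variables of positive even degree, with finitely many variables in each degree.
If $R$ is not a hypersurface, there are at least one variable of degree $1$ and at least two of degree $2$; see \cite[\S7.1]{Av}.
We write $A_+$ for the ideal of elements of positive degree.

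For $j>0$ let $\Delta^j$ be the set of $R$-linear maps $\delta:K\to k$ that vanish outside $K_j$ and satisfy
$$
\delta(ab)=\delta(a)\epsilon(b)+\epsilon(a)\delta(b).
$$
Equivalently, these are the linear forms on $(A_+/A_+^2)_j$.
Put $\Delta=\bigcup_{j>0}\Delta^j$, and write $|\delta|=j$ for $\delta\in\Delta^j$.
As $K$ is minimal, $\Delta^j$ is a subspace of $\Ext_R^j(k,k)$.

\begin{thm}[{Milnor--Moore, Andr\'e, Sj\"odin; see \cite[Theorem 10.2.1]{Av}}]\label{gen}
The Yoneda algebra $\Ext_R(k,k)$ is generated by $\Delta$ as a $k$-algebra.
\end{thm}

\section{Homotopy modules over the acyclic closure}

In this section $R$ is local.
For a free complex $G$ we put
$$
\W(G)=\H(k\otimes_RG),
$$
so that $\W(K)=A$.
The functor $-\otimes_RG$ preserves short exact sequences of complexes, and a bounded acyclic complex has a finite filtration with contractible quotients.
Hence this functor preserves quasi-isomorphisms between bounded complexes.
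An element $u\in\Ext_R^j(k,k)$, being a morphism $k\to k[j]$ in $\db(\mod R)$, therefore induces operators $u:\W_i(G)\to\W_{i-j}(G)$.
They are natural in $G$, and Yoneda products act as compositions up to sign.

\begin{lem}\label{leib}
\begin{enumerate}[\rm(1)]
\item
Let $G,G'$ be free complexes, one of them bounded or both bounded below.
For $\delta\in\Delta$, in $\W(G\otimes_RG')=\W(G)\otimes_k\W(G')$ one has
$$
\delta(w\otimes w')=\delta w\otimes w'+(-1)^{|\delta||w|}w\otimes\delta w'.
$$
In particular, $\delta$ acts on $A$ as a derivation.
\item
The pairing $\Ext_R^j(k,k)\times A_j\to A_0=k$ is perfect.
For each nonzero $a\in A_j$ there are $\delta_1,\dots,\delta_r\in\Delta$ such that $\delta_1\cdots\delta_ra$ is a nonzero element of $A_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $j=|\delta|$, and let $\overline K$ be the quotient of $K$ by $K_{\ge j+1}+\partial K_{j+1}$.
This is a bounded differential graded algebra.
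Both $\epsilon$ and $\delta$ factor through it, and $\epsilon:\overline K\to k$ is a quasi-isomorphism.
The operator $\delta$ on $\W(G)$ is $\H(\delta\otimes G)\H(\epsilon\otimes G)^{-1}$.
Represent $w,w'$ by cycles $z\in\overline K\otimes G$ and $z'\in\overline K\otimes G'$.
Then $w\otimes w'$ is represented by the product $zz'\in\overline K\otimes G\otimes G'$, where $(a\otimes g)(b\otimes g')=(-1)^{|g||b|}ab\otimes g\otimes g'$.
Applying $\delta$ to $zz'$ gives the formula.
The last assertion holds because the multiplication $K\otimes K\to K$ is a chain map.

(2) Identify $A_j$ with $K_j\otimes k$ through the quasi-isomorphisms $k\otimes K\leftarrow K\otimes K\to K\otimes k$.
The pairing becomes the evaluation of $\Ext^j_R(k,k)=\Hom_R(K_j,k)$ on $K_j\otimes k$, which is perfect.
The second assertion now follows from Theorem \ref{gen}.
\end{proof}

\begin{dfn}
A {\em connection} is a $\mathbb Z$-graded $A$-module $W$ with $\dim_kW_i<\infty$ for all $i$, equipped for each $\delta\in\Delta$ with a $k$-linear operator $\delta$ of degree $-|\delta|$ such that
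$$
\delta(aw)=(\delta a)w+(-1)^{|\delta||a|}a\,\delta w\qquad(a\in A,\ w\in W).
$$
A {\em subconnection} is a graded $A$-submodule stable under $\Delta$.
\end{dfn}

The next proposition is the heart of the paper.

\begin{prop}\label{split}
Suppose that $R$ is not a hypersurface.
Every connection $W$ has a subconnection $W'$ with $W'_i=0$ for $i\gg0$ and $(W/W')_i=0$ for $i\ll0$.
\end{prop}

\begin{proof}
All elements in this proof are homogeneous.

{\em Case 1: $k$ has characteristic zero.}
Take $0\ne\delta\in\Delta^2$.
By Lemma \ref{leib}(2) there is $x\in A_2$ with $\delta x=1$; note that $x$ is central.
Let $W'$ be the submodule of elements killed by a power of $x$.
It is a subconnection, since $x^nw=0$ implies
$$
x^{n+1}\gamma w=\gamma(x^{n+1}w)-(n+1)(\gamma x)x^nw=0\qquad(\gamma\in\Delta).
$$
Choose $N>0$ such that $x^N$ kills the finite-dimensional space $W'_0\oplus W'_1$.
Suppose that $0\ne w\in W_m$, $m\ge0$ and $xw=0$.
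Put $r=\lfloor m/2\rfloor$.
Then $\delta^rw\in W'_0\oplus W'_1$ and $x^r\delta^rw=(-1)^rr!\,w\ne0$, so $r<N$ and $m<2N$.
Every nonzero element of $W'$ has a nonzero multiple killed by $x$, and hence $W'_i=0$ for $i\ge2N$.

Replacing $W$ by $W/W'$, we may assume that $x$ acts injectively, and we must show that $W$ is bounded below.
Suppose that it is not.
With $c=\max\{\dim W_0,\dim W_{-1}\}$, injectivity gives $\dim W_i\le c$ for all $i\le0$.
Fix $j\ge0$.
The space $W_{\le-j}$ is nonzero and $\Delta$-stable, so its annihilator in $A$ is $\Delta$-stable and does not contain $1$.
By Lemma \ref{leib}(2) this annihilator is zero.
As $x$ is central and injective, an element of $A$ killing $W_{-j}\oplus W_{-j-1}$ kills $W_{\le-j}$.
Therefore $A_j$ embeds into
$$
\Hom_k(W_{-j},W_0)\oplus\Hom_k(W_{-j-1},W_{-1}),
$$
and $\dim A_j\le2c^2$ for all $j$.
This is impossible, since $A$ has two variables of degree $2$.

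{\em Case 2: $k$ has characteristic $p>0$.}
The divided power algebra on a variable $x$ is the tensor product of the algebras $k[y]/(y^p)$ with $y=x^{(p^e)}$ and $e\ge0$.
So $A$ is a tensor product of algebras $k[y]/(y^2)$ and $k[y]/(y^p)$, with finitely many generators $y$ in each degree.
Put $c=\dim W_0$.
For a power $q>2c$ of $p$, let $B=B(q)$ be the subalgebra of $A$ generated by the elements of degree less than $2q$.
It is $\Delta$-stable, and it is the tensor product of the factors with $|y|<2q$.
Let $s=s(q)$ be its top degree.
As $q$ grows, $s(q)$ tends to infinity and the algebras $B(q)$ exhaust $A$.

\begin{claim}\label{c1}
One has $\dim B_m>c$ whenever $2c\le m\le s-2c$.
\end{claim}

\begin{proof}[Proof of Claim]
One variable of degree $1$ and two variables of degree $2$ contribute the factor
$$
h(z)=(1+z)(1+z^2+\cdots+z^{2q-2})^2
$$
to the Hilbert series of $B$.
This polynomial has degree $4q-3$, and its coefficient of $z^m$ exceeds $c$ for $m$ in the interval $I=[2c,\,4q-3-2c]$.
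This interval contains at least $2q$ integers.
Build the top monomial of the remaining factors one generator at a time.
This gives nonzero monomials in those factors whose degrees run from $0$ to $s-(4q-3)$ in steps less than $2q$.
The translates of $I$ by these degrees cover all integers in $[2c,s-2c]$.
\end{proof}

\begin{claim}\label{c2}
If $0\ne w\in W_m$ and $B_+w=0$, then $m<2c$ or $m>s-2c$.
\end{claim}

\begin{proof}[Proof of Claim]
We may assume $m\ge0$.
For $b\in B$ and $\delta_i\in\Delta$ with $|b|\ge\sum_i|\delta_i|$ we have
\begin{equation}\label{move}
b\,\delta_1\cdots\delta_rw=\pm(\delta_r\cdots\delta_1b)\,w.
\end{equation}
Indeed, put $v=\delta_2\cdots\delta_rw$.
By induction on $r$ we have $bv\in B_+w=0$, so $b\,\delta_1v=\pm(\delta_1b)v$, and the induction hypothesis applies to $\delta_1b$.

Let $V\subseteq W_0$ be spanned by the elements $\delta_1\cdots\delta_rw$ with $\sum_i|\delta_i|=m$.
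By \eqref{move}, multiplication defines a linear map $B_m\to\Hom_k(V,kw)$, and it is injective by Lemma \ref{leib}(2).
Thus $\dim B_m\le c$, and Claim \ref{c1} finishes the proof.
\end{proof}

Let $W'$ consist of the elements $w$ with $A_iw=0$ for $i\gg0$.
By the Leibniz rule it is a subconnection.
If $0\ne w\in W'$, a nonzero element of highest degree $m$ in $Aw$ is killed by $A_+$.
Claim \ref{c2} with $q\gg0$ gives $m<2c$.
Hence $W'_i=0$ for $i\ge2c$.

Now let $0\ne w\in W_i$ with $i\le-2c$.
A nonzero element of highest degree $m$ in $Bw$ is killed by $B_+$, and $m\le i+s\le s-2c$.
By Claim \ref{c2} we have $m<2c$.
This holds for every $q$, so $Aw$ lies in degrees less than $2c$, and $w\in W'$.
Hence $(W/W')_i=0$ for $i\le-2c$.
\end{proof}

\begin{ex}
Hypersurfaces have to be excluded.
Let $R=k[y]/(y^2)$ with $k$ of characteristic zero, and let $x\in A_2$ be the variable of degree $2$.
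Then $A[x^{-1}]$ is a connection which is not bounded below and has no nonzero submodule bounded above.
\end{ex}

\begin{dfn}\label{hm}
A {\em homotopy $K$-module} is a free complex $F$ with morphisms $\mu_j:K_{\le j}\otimes F\to F$ in $\K$, for $j\ge0$, such that $\mu_0$ is the identity, $\mu_{j+1}$ restricts to $\mu_j$, and
$$
\mu_i\circ(1\otimes\mu_j)=\mu_{i+j}\circ(m_{ij}\otimes1),
$$
where $m_{ij}:K_{\le i}\otimes K_{\le j}\to K_{\le i+j}$ is the multiplication.
\end{dfn}

Here is the main result of this section.

\begin{thm}\label{struct}
Suppose that $R$ is not a hypersurface, and let $F$ be a minimal free complex which is a homotopy $K$-module.
Then there are a bounded below free complex $L$ with zero differential and a chain map $g:F\to K\otimes L$ which is bijective in all large degrees.
In particular, unless $F_i=0$ for all $i\gg0$, there is an integer $m$ such that $\syz^{i-m}k$ is a direct summand of $\C_i(F)$ for all $i\gg0$.
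\end{thm}

\begin{proof}
We have $\W(K_{\le j})=A_{\le j}$.
The maps $\W(\mu_j)$ make $W=\W(F)=k\otimes F$ a graded $A$-module, and it is a connection by Lemma \ref{leib}(1) and naturality.
Take $W'$ as in Proposition \ref{split}, and put $W''=W/W'$ and $Q=W''/A_+W''$.
Let $L$ be a free complex with zero differential such that $k\otimes L=Q$.

Since $Q$ is bounded below, the natural chain map $F\to Q$ factors through $F_{\ge l}$ for some $l$.
It therefore lifts along the surjective quasi-isomorphism $K\otimes L\to Q$ to a chain map $g:F\to K\otimes L$.
The map $\overline g=\W(g):W\to A\otimes_kQ$ commutes with $\Delta$.
If $\pi:A\otimes_kQ\to Q$ is the projection, then $\pi\overline g$ is the natural map $W\to Q$.

As $L$ is a direct sum of shifts of $R$, the set $\Delta$ kills $\W(L)$, so $\delta\in\Delta$ acts on $A\otimes_kQ$ as $\delta\otimes1$.
By Lemma \ref{leib}(2), a graded $\Delta$-stable subspace of $A\otimes_kQ$ contained in $\ker\pi$ is zero.
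This applies to $\overline g(W')$.
By the Leibniz rule it also applies to the span of the elements $\overline g(aw)-a\overline g(w)$.
Hence $\overline g$ induces an $A$-linear map $W''\to A\otimes_kQ$, which is the identity modulo $A_+$.
Both modules are bounded below and the target is free, so this map is bijective by the graded Nakayama lemma.
As $W'$ is bounded above, $k\otimes g_i$ is bijective for $i\gg0$, and so is $g_i$.

For the last assertion choose $m$ with $L_m\ne0$, and note that $\C_i(K[m])=\syz^{i-m}k$.
\end{proof}

\section{Left approximations and syzygies of the residue field}

In this section $R$ is again local.
We begin with two lemmas.
The first is a version of Kato's description of the stable category by complexes \cite{Ka}.

\begin{lem}\label{kato}
For each module $X$ there is a minimal free complex $F$, exact in positive degrees, such that $\C_0(F)$ is isomorphic to $X$ up to free summands and
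$$
\C_0:\Hom_\K(F,G)\to\lhom_R(\C_0(F),\C_0(G))
$$
is bijective for every free complex $G$ exact in positive degrees.
\end{lem}

\begin{proof}
Discarding a contractible summand changes nothing, so we may ignore minimality.
Obtain $F$ by splicing a free resolution $F_{\ge0}$ of $X$ with the dual of a free resolution of $X^*$, along $X\to X^{**}$.
Then $F^*$ is exact at $F_i^*$ for $i\le0$.
In other words:
\begin{itemize}
\item[($*$)] for $i\le0$, a map from $F_i$ to a free module which kills $\partial F_{i+1}$ factors through $\partial:F_i\to F_{i-1}$.
\end{itemize}
A null-homotopic chain map induces a map $X\to\C_0(G)$ factoring through $F_{-1}$, so the map in the statement is well defined.
A homomorphism $X\to\C_0(G)$ lifts to $F_{\ge0}\to G_{\ge0}$, and this extends to negative degrees by ($*$).

Let $h:F\to G$ be a chain map such that $\C_0(h)$ factors through a free module.
Then $\C_0(h)$ lifts to a map $X\to G_0$, which by ($*$) is induced by some $s_{-1}:F_{-1}\to G_0$.
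Thus $h_0=s_{-1}\partial+\partial s_0$ for some $s_0:F_0\to G_1$.
These two maps extend to a null-homotopy of $h$, upwards by the exactness of $G$ and downwards by ($*$).
\end{proof}

\begin{lem}\label{refl}
Let $R$ be complete and $\X$ resolving.
If a module $S$ has a left $\X$-approximation, then it has one, $\phi:S\to X$, for which $\lhom_R(X,M)\to\lhom_R(S,M)$ is bijective for all $M\in\X$.
\end{lem}

\begin{proof}
Choose a left approximation $\phi$ such that $X$ has the least possible number of generators.
Let $h$ be an endomorphism of $X$ with $h\phi=\phi$.
The commutative ring $R[h]$ is a finite product of local rings.
Let $e$ be the idempotent corresponding to the factors in which $h$ is a unit.
In the other factors $1-h$ is a unit, so $(1-e)\phi=0$.
The choice of $X$ forces $e=1$, and $h$ is an automorphism.
Thus $\phi$ is left minimal.
By Wakamatsu's lemma \cite[Lemma 2.1.2]{X}, its cokernel $C$ satisfies $\Ext_R^1(C,\X)=0$.

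The map in the statement is clearly surjective.
Let $h:X\to M$ be such that $h\phi=\beta\alpha$, where $\alpha$ maps $S$ to a free module.
Write $\alpha=\alpha'\phi$.
Then $h-\beta\alpha'$ factors through a map $C\to M$.
This map lifts to a free cover of $M$, because $\Ext^1_R(C,\syz M)=0$.
Hence $h$ factors through a free module.
\end{proof}

\begin{thm}[\,=\,Theorem \ref{A}]\label{main1}
Let $R$ be a local ring of depth $t$, and let $\X$ be a resolving subcategory of $\mod R$ such that $\tr\syz^tk$ has a left $\X$-approximation.
If $\X$ contains a module of infinite projective dimension, then $\syz^rk\in\X$ for some $r\ge0$.
\end{thm}

\begin{proof}
\setcounter{claim}{0}
By Theorem \ref{known}(3) we may assume that $R$ is not a hypersurface.
Put $n=t+1$.
Let $\G$ be the class of free complexes $G$ which are exact in positive degrees and have $\C_0(G)\in\X$.
For such $G$ we have $\W_i(G)=\Tor_i^R(k,\C_0(G))$ for $i>0$.
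Call a free complex $P$ {\em admissible} if it is bounded and $P_i=0$ for $i<0$.

\begin{claim}\label{d1}
If $P$ is admissible and $G\in\G$, then $\Hom_R(P,G)\in\G$.
\end{claim}

\begin{proof}[Proof of Claim]
For $i\ge0$ we have $G[-i]\in\G$, since $\C_i(G)$ is an $i$th syzygy of $\C_0(G)$.
The class $\G$ is closed under extensions of complexes, because $\X$ is closed under extensions.
Finally, $\Hom_R(P,G)$ has a finite filtration with quotients of the form $G[-i]$, $i\ge0$.
\end{proof}

\begin{claim}\label{d2}
We may assume that $R$ is complete.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\X_0$ be the resolving subcategory of those modules in $\X$ which are free at all nonmaximal primes.
Let $P$ be the Koszul complex on generators of $\m$.
For $M\in\X$ with free resolution $G$, put $M'=\C_0(\Hom_R(P,G))$.
Then $M'\in\X_0$, by Claim \ref{d1} and because $P$ is contractible at all nonmaximal primes.
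The inclusion $R\to P$ induces a map $M'\to M$.
As $P$ is minimal, this map is surjective on $\Tor_i^R(k,-)$ for $i>0$.
Consequently $\X_0$ contains a module of infinite projective dimension, and there is an element $\xi\in\Tor_n^R(k,X)$ with $X\in\X_0$ which is versal for $\X$.

Let $\Y\subseteq\mod\widehat R$ consist of the direct summands of the completions of modules in $\X_0$.
For $M,N\in\X_0$ the module $\Ext^1_R(M,N)$ has finite length, so every extension of $\widehat M$ by $\widehat N$ is the completion of an extension of $M$ by $N$.
It follows that $\Y$ is resolving.
It contains a module of infinite projective dimension, and $\xi\in\Tor_n^{\widehat R}(k,\widehat X)$ is versal for $\Y$.

The theorem for $\widehat R$ thus gives $M\in\X_0$ and $N=\syz^rk$ such that $\widehat N$ is a direct summand of $\widehat M$.
The composition map $\Hom_R(M,N)\otimes_R\Hom_R(N,M)\to\Hom_R(N,N)$ is then surjective after completion, hence surjective.
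So $N$ is a direct summand of a finite direct sum of copies of $M$, and $N\in\X$.
\end{proof}

Assume from now on that $R$ is complete.
Apply Lemma \ref{refl} to $S=\tr\syz^tk$, and Lemma \ref{kato} to the resulting module $X$.
In view of \eqref{tor} and Yoneda's lemma, we obtain a minimal complex $F\in\G$ and an element $\xi\in\W_n(F)$ such that
\begin{equation}\label{univ}
\Hom_\K(F,G)\to\W_n(G),\qquad h\mapsto\W(h)(\xi),
\end{equation}
is bijective for all $G\in\G$.

\begin{claim}\label{d3}
The complex $F$ is a homotopy $K$-module.
\end{claim}

\begin{proof}[Proof of Claim]
Let $P$ be admissible.
By adjunction, Claim \ref{d1} and \eqref{univ} we have
\begin{align*}
\Hom_\K(P\otimes F,F)&\cong\Hom_\K(F,\Hom_R(P,F))\\
&\cong\W_n(\Hom_R(P,F))\cong\Hom_k(\W(P),\W(F))_n.
\end{align*}
Up to the Koszul sign, the composite sends $h$ to the map $a\mapsto\W(h)(a\otimes\xi)$.
Thus a morphism $h:P\otimes F\to F$ in $\K$ is determined by this map, and every $k$-linear map $\W(P)\to\W(F)$ of degree $n$ occurs.

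Let $\epsilon:A\to k$ also denote the augmentation, and define $\mu_j:K_{\le j}\otimes F\to F$ by
$$
\W(\mu_j)(a\otimes\xi)=\epsilon(a)\xi\qquad(a\in A_{\le j}).
$$
By uniqueness, $\mu_0$ is the identity and $\mu_{j+1}$ restricts to $\mu_j$.
The complex $K_{\le i}\otimes K_{\le j}$ is admissible, and both sides of the equation in Definition \ref{hm} send $a\otimes b\otimes\xi$ to $\epsilon(a)\epsilon(b)\xi$.
So they are equal.
\end{proof}

Since $\X$ contains a module of infinite projective dimension, $\W_n(G)\ne0$ for some $G\in\G$.
Hence $\xi\ne0$ by \eqref{univ}, and $F_{t+1}\ne0$.
Now $F_{\ge0}$ is a minimal free resolution, so the Auslander--Buchsbaum formula shows that $F_i\ne0$ for all $i\ge0$.
By Theorem \ref{struct}, for $i\gg0$ a syzygy of $k$ is a direct summand of $\C_i(F)$, which belongs to $\X$.
\end{proof}

\begin{ex}
The approximation cannot be dispensed with.
Over $R=k[x,y]/(x^2,y^2)$ the modules with bounded Betti numbers form a resolving subcategory.
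It contains $R/(x)$, which has infinite projective dimension, but it contains no syzygy of $k$.
\end{ex}

Theorem \ref{struct} has another application.
It shows that the singularity category of a Gorenstein local ring has no {\em spherical object}, that is, no object whose graded endomorphism space is $k\oplus k[-m]$ with $m>0$.

\begin{cor}
Let $R$ be a Gorenstein local ring, and let $M$ be a nonfree maximal Cohen--Macaulay module with $\m\lhom_R(M,M)=0$.
Then $\lhom_R(M,\syz^jM)\ne0$ for some $j>0$.
\end{cor}

\begin{proof}
If $R$ is a hypersurface, take $j=2$ and use periodicity.
Let $R$ not be a hypersurface, and suppose that the assertion fails.
Take $F$ as in Lemma \ref{kato} for the module $M$.
The complex $E=\Hom_R(F,F)$ has $\H_j(E)=0$ for $j>0$, and $\m\H_0(E)=0$.
For $P$ admissible as above, we get
$$
\Hom_\K(P\otimes F,F)\cong\H_0(\Hom_R(P,E))\cong\Hom_R(\H_0(P),\H_0(E)).
$$
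Let $\mu_j$ correspond to the map $\H_0(K_{\le j})\to\H_0(E)$ sending $1$ to the identity.
By uniqueness these morphisms make $F$ a homotopy $K$-module.

By Theorem \ref{struct}, some $N=\syz^rk$ is a direct summand of some $\syz^iM$.
Since $\syz$ is an autoequivalence of the stable category of maximal Cohen--Macaulay modules, \eqref{tor} gives
$$
0=\lhom_R(N,\syz N)\cong\Tor^R_{r+2}(\tr N,k).
$$
But $\tr N$ is a nonfree maximal Cohen--Macaulay module, so it has infinite projective dimension.
This is a contradiction.
\end{proof}

\section{Classification and $t$-structures}

We first pass from the residue field to arbitrary modules.

\begin{lem}\label{all}
Let $R$ be local, and let $\X$ be a covariantly finite resolving subcategory containing $\syz^rk$.
Then $\syz^rM\in\X$ for every module $M$.
\end{lem}

\begin{proof}
By the horseshoe lemma, $\X$ contains $\syz^r(M/\m^nM)$ for all $n$.
Let $P$ be a free resolution of $M$, put $S=\C_r(P)$, and let $\phi:S\to X$ be a left $\X$-approximation.
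Let $N$ be any module and $z\in\ker(\phi\otimes N)$.

The map $S\to P_{r-1}$ factors through $\phi$, where $P_{-1}=0$.So $z$ lies in the submodule $\Tor_r^R(M,N)$ of $S\otimes N$.
The maps $S\to\syz^r(M/\m^nM)$ also factor through $\phi$, so $z$ vanishes in $\Tor^R_r(M/\m^nM,N)$ for all $n$.
If $Q$ is a free resolution of $N$, this means that for each $n$ the class $z$ is represented by a cycle in $\m^n(M\otimes Q_r)$.
The Artin--Rees lemma and Krull's intersection theorem give $z=0$.

Thus $\phi$ is a pure monomorphism with finitely presented cokernel.
It splits, and $S\in\X$.
\end{proof}

\begin{prop}\label{nec}
Let $R$ be local, and let $\X$ be a covariantly finite resolving subcategory.
\begin{enumerate}[\rm(1)]
\item
If $\X$ contains a syzygy of $k$, then $\X=\s^{d_\X}(R)$ and $d_\X$ is a perversity.
\item
If all modules in $\X$ have finite projective dimension, then $\X=\P^{p_\X}(R)$ and $p_\X$ is a perversity.
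\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{all}, the subcategory $\X$ contains a syzygy of $R/\p$ for each $\p$.
Hence the hypothesis passes to all localizations, and Theorem \ref{known}(1) gives $\X=\s^f(R)$ with $f=d_\X$.
Clearly $0\le f(\p)\le\depth R_\p$.

Let $\p\subset\q$ with $\height(\q/\p)=1$.
By \cite[Lemma 3.1]{B} we have $\depth X_\q\le\depth X_\p+1$ for every module $X$, so $f(\q)\le f(\p)+1$.
To prove $f(\p)\le f(\q)$ we may localize and assume $\q=\m$.
Put $r=f(\m)$.
The module $\syz^rk$ has depth at least $r$ and is free at all nonmaximal primes, so it lies in $\s^f(R)=\X$.
By Lemma \ref{all} we get $\syz^r(R/\p)\in\X$.
If $\depth R_\p>r$, this module has depth exactly $r$ at $\p$.
Otherwise $R$ itself has depth at most $r$ at $\p$.
In both cases $f(\p)\le r$.

(2) Theorem \ref{known}(2) gives $\X=\P^f(R)$ with $f=p_\X$.
The function $f$ is order-preserving, and $0\le f(\p)\le\depth R_\p$.
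After localizing, it remains to show that $r:=f(\m)$ is at most $f(\p)+1$ when $\dim R/\p=1$.
Suppose that $f(\p)<r-1$; then $r\ge2$.

Take a versal element $\xi\in\Tor^R_{r-1}(R/\p,X)$.
As $\pd X_\p<r-1$, it is killed by some $x\notin\p$.
Hence $x$ kills $\Tor_{r-1}^R(R/\p,M)$ for all $M\in\X$.

Let $P$ be a free resolution of $R/\m^n$.
Since $r\le\depth R$, the complex $0\to P_0^*\to\cdots\to P_r^*\to0$ is a free resolution of a module $M$.
This module is free at all nonmaximal primes, so $M\in\P^f(R)=\X$.
Therefore $x$ kills $\Tor^R_{r-1}(R/\p,M)=\Ext^1_R(R/\m^n,R/\p)$ for all $n$, and it kills their direct limit $\H^1_\m(R/\p)$.
But this module is the quotient of the fraction field of $R/\p$ by $R/\p$, so it is nonzero and divisible by $x$.
This is a contradiction.
\end{proof}

Next we construct approximations.
The ring need not be local here.
For the subcategory of maximal Cohen--Macaulay modules, compare \cite{H}.

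\begin{prop}\label{suf}
Suppose that $R$ has a dualizing complex, and let $f$ be a perversity.
Then $\s^f(R)$ and $\P^f(R)$ are covariantly finite resolving subcategories, and $d_{\s^f(R)}=f$.
\end{prop}

\begin{proof}
Both are resolving, because $0\le f(\p)\le\depth R_\p$.
Let $S$ be a module.

We begin with $\s^f(R)$, which consists of the modules in $\V^{f-1}$.
By Theorem \ref{perv} there is an exact triangle $U\to S\to V\to U[1]$ with $U\in\U^{f-1}$ and $V\in\V^{f-1}$.
Represent $V$ by a bounded below complex $G$ of finitely generated projective modules, and put $X=\C_0(G)$.
By \eqref{acyc} the complex $G_{\ge0}$ resolves $X$, so there is an exact triangle
$$
G\to X\to G_{\le-1}[1]\to G[1].
$$
Its third term is a bounded complex of projective modules in degrees at most $0$, and so it has depth at least $\depth R_\p\ge f(\p)$ at each $\p$.
Hence $X\in\s^f(R)$.
A homomorphism from $S$ to a module $M\in\s^f(R)$ factors through $V$, and a chain map $G\to M$ factors through $X$.
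Thus $S\to V\to X$ is a left approximation.

Let us show that $d_{\s^f(R)}(\p)=f(\p)$.
This is clear if $f(\p)=\depth R_\p$.
Otherwise take $S=\syz^{f(\p)}(R/\p)$.
Then $S_\p$ has depth $f(\p)$ and is free at all smaller primes.
So $U_\p$ lies in both halves of the $t$-structure $(\U^{f-1},\V^{f-1})$ over $R_\p$, and $U_\p=0$.
Hence $X_\p$ is the direct sum of $S_\p$ and a free module, and it has depth $f(\p)$.

We turn to $\P^f(R)$.
Take a projective presentation $P_1\to P_0\to S\to0$, and let $Y$ be the complex $P_0^*\to P_1^*$ in degrees $0$ and $-1$.
For a module $M$ with a finite projective resolution $Q$ there are natural isomorphisms
\begin{equation}\label{dual}
\Hom_R(S,M)\cong\H_0(Y\otimes Q)\cong\Hom_{\db(\mod R)}(Q^*,Y).
\end{equation}
Moreover, $M\in\P^f(R)$ if and only if $Q^*\in\U^f$.

Take an exact triangle $U\to Y\to V\to U[1]$ with $U\in\U^f$ and $V\in\V^f$.
Represent $U$ by a bounded below complex $G$ of finitely generated projective modules.
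As $f\ge0$, the subcomplex $G_{\le0}$ lies in $\U^f$.
Hence at each prime $\p$ its dual is homotopy equivalent to a free complex in degrees $0,\dots,f(\p)$, which has depth at least $\depth R_\p-f(\p)\ge0$.
By \eqref{acyc}, the complex $(G_{\le0})^*$ resolves a module $X\in\P^f(R)$.

Let $\phi:S\to X$ correspond under \eqref{dual} to the composite $G_{\le0}\to G\to Y$.
If $M\in\P^f(R)$, each morphism $Q^*\to Y$ lifts to a chain map $Q^*\to G$, and this lands in $G_{\le0}$ for degree reasons.
Dualizing, we see that the corresponding homomorphism $S\to M$ factors through $\phi$.
\end{proof}

\begin{thm}[\,=\,Theorem \ref{B}]\label{main2}
Over a local ring $R$, every covariantly finite resolving subcategory is $\s^f(R)$ or $\P^f(R)$ for a perversity $f$.
If $R$ has a dualizing complex, then all of these subcategories are covariantly finite and resolving, and they are pairwise distinct unless $R$ is regular.
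\end{thm}

\begin{proof}
The first assertion follows from Theorem \ref{main1} and Proposition \ref{nec}, and the converse is Proposition \ref{suf}.
By that proposition and Theorem \ref{known}(2), each of $\s^f(R)$ and $\P^f(R)$ determines $f$.
Finally, $\s^f(R)$ contains $\syz^{\depth R}k$, so it is not of the form $\P^g(R)$ when $R$ is not regular.
\end{proof}

We write $\cm(R)$ for the subcategory of maximal Cohen--Macaulay modules.

\begin{ex}
(1) Over an artinian local ring, the only covariantly finite resolving subcategories are $\proj R$ and $\mod R$.

(2) A singular Cohen--Macaulay local ring of dimension one with a canonical module has exactly four: $\proj R$, $\cm(R)$, $\mod R$, and the modules of finite projective dimension.

(3) Over a complete normal local domain of dimension two, a perversity with $f(\m)=1$ may take the values $0$ and $1$ arbitrarily on the primes of height one.
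So there are infinitely many covariantly finite resolving subcategories, in contrast with Theorem \ref{mt}.
\end{ex}

As in Theorem \ref{gt}, left approximations and extension closedness together can force a ring to be Gorenstein.
For the subcategory of totally reflexive modules, compare \cite{HJ}.

\begin{cor}\label{gor}
Let $R$ be local, and let $\X\ne\proj R$ be a covariantly finite resolving subcategory with $\Ext^1_R(\X,R)=0$.
Then $R$ is Gorenstein and $\X=\cm(R)$.
\end{cor}

\begin{proof}
As $\X$ is closed under syzygies, $\Ext_R^i(\X,R)=0$ for all $i>0$.
So a nonfree module in $\X$ has infinite projective dimension, and $\syz^rk\in\X$ for some $r$ by Theorem \ref{main1}.
Hence $\Ext_R^i(k,R)=0$ for $i>r$.
Thus $R$ is Gorenstein, and $\X\subseteq\cm(R)$.
Every maximal Cohen--Macaulay module is now an $r$th syzygy, so it lies in $\X$ by Lemma \ref{all}.
\end{proof}

\begin{thm}[\,=\,Theorem \ref{C}]\label{main3}
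If $R$ is a Gorenstein local ring, then every $t$-structure on its singularity category is trivial.
\end{thm}

\begin{proof}
By \cite[Theorem 4.4.1]{Bu}, the singularity category is the stable category of $\cm(R)$, with $[-1]=\syz$.
Let $(\U,\V)$ be a $t$-structure, and let $\X\subseteq\cm(R)$ consist of the modules lying in $\V$.
Being the right orthogonal of $\U$, the subcategory $\V$ is closed under direct summands and extensions.
It is also closed under $[-1]$, so $\X$ is resolving.

For $M\in\cm(R)$ take a triangle $U\to M\to V\to U[1]$ with $U\in\U$ and $V\in\V$.
A homomorphism representing $M\to V$, together with a left $\proj R$-approximation, is a left $\X$-approximation of $M$.
By Proposition \ref{suf} with $f(\p)=\height\p$, every module has a left $\cm(R)$-approximation.
Composing the two shows that $\X$ is covariantly finite.
By Corollary \ref{gor} it is $\proj R$ or $\cm(R)$; that is, $\V=0$ or $\U=0$.
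\end{proof}

The last theorem extends the classification to nonlocal rings.

\begin{thm}\label{global}
Suppose that $R$ has a dualizing complex and that its singular locus is closed.
A resolving subcategory $\X$ of $\mod R$ is covariantly finite if and only if, for every maximal ideal $\m$, the subcategory $\X_\m$ is one of those listed in Theorem \ref{main2}.
\end{thm}

\begin{proof}
The ``only if'' part follows from Theorem \ref{main2}.
For the converse, note that every $\X_\p$ is covariantly finite.
Let $Z$ be the set of singular primes $\p$ such that all modules in $\X_\p$ have finite projective dimension, and let $Z'$ be the set of the other singular primes.

Let $\p\subseteq\q$ be singular primes.
If $\q\in Z$, then clearly $\p\in Z$.
If $\q\in Z'$, then $\X_\q$ contains a syzygy of $(R/\p)_\q$ by Theorem \ref{main1} and Lemma \ref{all}, so $\p\in Z'$.
Thus $Z$ and $Z'$ are unions of irreducible components of the singular locus, and they are closed.
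Cover $\spec R$ by finitely many open sets $\spec R_a$, each disjoint from $Z$ or from $Z'$.

If $\spec R_a$ misses $Z$, then Theorems \ref{main1} and \ref{known}(1) give $\X_a=\s^f(R_a)$ with $f=d_{\X_a}$.
If it misses $Z'$, then Theorem \ref{known}(2) gives $\X_a=\P^f(R_a)$ with $f=p_{\X_a}$.
In both cases $f$ is a perversity, by Proposition \ref{nec} applied at each prime.
So $\X_a$ is covariantly finite by Proposition \ref{suf}.

Given a module $S$, we can therefore choose maps $\phi^a:S\to X^a$ with $X^a\in\X$ which localize to left $\X_a$-approximations.
Then $(\phi^a):S\to\bigoplus_aX^a$ is a left $\X$-approximation, because surjectivity of the induced maps on $\Hom$ can be tested locally.
\end{proof}

Our proof of Theorem \ref{main3} needs the Gorenstein hypothesis to pass from the singularity category to left approximations of modules.
We leave the following open.

\begin{ques}
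Is every $t$-structure on the singularity category of an arbitrary commutative noetherian local ring trivial?
\end{ques}

\end{document}
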